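# Which symplectic cuts are Kähler?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns, Guillemin and Lerman identified the complex structure on the open part of the cut of a Kähler manifold by a torus action. For a non-abelian group the cut need not be Kähler at all. For every compact connected Lie group we determine exactly which polyhedra give Kähler cuts of all Kähler manifolds: they are those that make no obtuse dihedral angle with a wall of the Weyl chamber. For each such polyhedron we construct the Kähler structure explicitly and extend the Burns–Guillemin–Lerman biholomorphism, without compactness or properness assumptions. For every other polyhedron we construct a compact Kähler manifold whose cut is smooth and has no compatible complex structure invariant under the maximal torus.

## 1. Introduction

### 1.1. The cut

Let $K$ be a compact connected Lie group with complexification $G$, maximal torus $T$, Weyl group $W$, simple roots $S$ and closed Weyl chamber $\mathfrak t_+$. We identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. Let $q:\mathfrak k\to\mathfrak t_+$ be the orbit map. For a Hamiltonian $K$-manifold $(M,\omega,\mu)$ put $\Phi=q\circ\mu$. We call $M$ a *Kähler $K$-manifold* if it also carries a $K$-invariant complex structure compatible with $\omega$.

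Consider a polyhedron with non-empty interior
$$P=\{x\in\mathfrak t_+:\ell_j(x)\ge0\text{ for all }j\},\qquad \ell_j(x)=c_j-\langle\beta_j,x\rangle .$$
The finitely many $\beta_j$ are primitive vectors of the lattice $\{\xi\in\mathfrak t:\exp 2\pi\xi=1\}$. The equations $\ell_j=0$ are assumed to define distinct facets of $P$, none contained in a wall. Put
$$P^\circ=\{x\in\mathfrak t_+:\ell_j(x)>0\text{ for all }j\},\qquad A(x)=\{j:\ell_j(x)=0\}.$$
Let $I(P)$ be the set of simple roots whose wall contains a facet of $P$. Equivalently, these are the simple roots whose wall meets $P^\circ$.

We call $P$ *admissible* for $M$ if the following hold for each $x\in P\cap\Phi(M)$, with $A=A(x)$.

* **(A1)** If $\alpha\in S$ and $\langle\alpha,x\rangle=0$, then $\langle\alpha,\beta_j\rangle=0$ for all $j\in A$.
* **(A2)** The torus $\mathbb T^A=(\mathbb R/2\pi\mathbb Z)^A$ acts freely on $\mu^{-1}(x)$ through $\theta\mapsto\exp\sum\theta_j\beta_j$.

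Let $V$ be a small neighbourhood of $x$ in $\mathfrak t_+$. The functions $f_j=\langle\beta_j,q(\cdot)\rangle$, $j\in A$, are smooth on $K\cdot V$. The functions $f_j\circ\mu$ generate an action of $\mathbb T^A$ on $M_V=\Phi^{-1}(V)$ that commutes with $K$. The *cut* $M_P$ of Lerman, Woodward and Meinrenken [Le, Wo, Me] is glued from the symplectic quotients
$$\{(m,z)\in M_V\times\mathbb C^A:\ f_j(\mu(m))+\tfrac12|z_j|^2=c_j\text{ for }j\in A\}/\mathbb T^A. \tag{1}$$
It is a Hamiltonian $K$-manifold containing $M_P^\circ=\Phi^{-1}(P^\circ)$ as a dense open subset.

### 1.2. Previous results

* For $K=T$ the cut of a Kähler manifold is Kähler. The main theorem of Burns–Guillemin–Lerman [BGL, Theorems 2.1, 3.2, 5.8] says that its open part is biholomorphic to $G\cdot\mu^{-1}(P^\circ)\subset M$. For general tori they assume a compactness condition on the gradient flow of the norm square of a moment map.
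* Woodward [Wo], using an obstruction of Tolman [To], found $U(2)$-cuts of a flag manifold with no invariant compatible complex structure.
* The best general positive result I know is due to Martens and Thaddeus [MT], and includes a construction of Paradan [Pa]. Using the Vinberg monoid, they show that the cut is Kähler if $P$ is both *universal* (simple, with faces meeting walls only perpendicularly) and *outward-positive* (all $\beta_j\in\mathfrak t_+$).
* For compact multiplicity-free manifolds there is a combinatorial criterion for the existence of an invariant Kähler structure [CPV]; see also [GVW]. It does not cover general Hamiltonian manifolds.

### 1.3. New results

**Theorem 1.** *The following are equivalent.*

* (a) *For every Kähler $K$-manifold $M$ for which $P$ is admissible, $M_P$ has a $K$-invariant compatible complex structure.*
* (b) *For every compact Kähler $K$-manifold $M$ for which $P$ is admissible, $M_P$ has a $T$-invariant compatible complex structure.*
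* (c) *No facet of $P$ contained in a wall makes an obtuse dihedral angle with an adjacent facet.*
* (d) *$\langle\alpha,\beta_j\rangle\ge0$ for all $\alpha\in I(P)$ and all $j$.*

Every universal polyhedron satisfies (c). Thus **every universal cut of a Kähler $K$-manifold is Kähler**, and outward-positivity can be dropped from that conclusion of [MT].

For an individual $M$, only the walls met by $P\cap\Phi(M)$ need be considered. For $I\subset S$ let $L\supset T$ be the connected subgroup with simple roots $I$, and let $W_I$ be its Weyl group. Fix a smooth convex function $\phi$ on $(0,\infty)$ with $\phi''(s)=1/(2s)$ near $0$, for instance $\frac12s\log s$. Define
$$u(x)=\sum_j\ \sum_{\beta\in W_I\beta_j}\phi\big(c_j-\langle\beta,x\rangle\big) \tag{2}$$
for those $x\in\mathfrak t$ at which all the arguments are positive. Extend $u$ by $L$-invariance to an open set $\Omega\subset\mathfrak l$.

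**Theorem 2.** *Let $P$ be admissible for a Kähler $K$-manifold $M$. Suppose that $I\subset S$ satisfies*

* (i) *$\langle\alpha,\beta_j\rangle\ge0$ for all $\alpha\in I$ and all $j$;*
* (ii) *$\langle\alpha,\cdot\rangle>0$ on $P\cap\Phi(M)$ for all $\alpha\in S\setminus I$.*

*Then $u$ determines a $K$-invariant compatible complex structure on $M_P$, for which $M_P\setminus M_P^\circ$ is a normal crossing divisor. If $I=S$, it is given on $M_P^\circ$ by*
$$T^{0,1}M_P=e^{iB_u}\,T^{0,1}M,\qquad B_uv=\big(\operatorname{Hess}u\cdot d\mu(v)\big)_M .$$
*In that case, for any $\epsilon>0$, one can choose $\phi$ so that the Kähler structures of $M_P$ and $M$ coincide wherever all $\ell_j\circ\Phi>\epsilon$.*

Theorem 2 does not assume that $G$ acts on $M$. When it does, we can identify the open part of the cut. Let $\mathfrak n$ be the sum of the negative root spaces not contained in $\mathfrak l_{\mathbb C}$. Put $U=\exp\mathfrak n$ and $Q=L_{\mathbb C}U$, and let $\bar Q=L_{\mathbb C}\bar U$ be the opposite parabolic subgroup. Write $\mathbf e(\xi)=\exp(-i\xi)\in G$ for $\xi\in\mathfrak k$.

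**Theorem 3.** *In Theorem 2, suppose also that the action extends to a holomorphic $G$-action and that $I\supset I(P)$. Put $Y^\circ=\mu^{-1}(L\cdot P^\circ)$ and $M^\#=Q\cdot Y^\circ$. Then $M^\#$ is open in $M$, and $U$ acts on it freely and properly. The map*
$$M_P^\circ\longrightarrow G\times_{\bar Q}(M^\#/U),\qquad ky\longmapsto\big[k,\ U\,\mathbf e(\nabla u(\mu(y)))\,y\big]\quad(k\in K,\ y\in Y^\circ),$$
*is a biholomorphism, where $\bar Q$ acts on $M^\#/U$ through $L_{\mathbb C}$.*

*In particular, if $I=S$, then $m\mapsto\mathbf e(\nabla u(\mu(m)))\,m$ is a biholomorphism of $M_P^\circ$ onto $G\cdot\Phi^{-1}(P^\circ)\subset M$.*

The choice $I=I(P)$ is allowed for every polyhedron satisfying the conditions of Theorem 1 (see §7.1). We prove Theorem 3 for a general convex potential. The torus case of that statement contains the main theorem of [BGL], for cuts by arbitrary toric Kähler manifolds (Remark 6.2).

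**Sources of ideas.**

* The potential (2) is modelled on Guillemin's [Gu].
* The deformation in §3 is an imaginary-time Hamiltonian flow. Such flows were studied for tori in [LW] and for $T^*K$ in [MN, BHKMN].
* The family in §4 is a local substitute for the Vinberg degeneration of [MT].
* Section 5 is related to Kähler implosion [GJS], which gives a Kähler structure on the principal cross-section when $G$ acts.
* A convexity condition corresponding to (d) occurs in Alexeev and Brion's classification of polarized reductive varieties [AB].
* The last step of §7 is Tolman's orbit-closure argument [To, Wo].

## 2. Conventions and standard facts

The metric is $\omega(\cdot,J\cdot)$. The moment map satisfies $\omega(v,\xi_M)=\langle d\mu(v),\xi\rangle$, so $\mathbf e(t\xi)$ is the upward gradient flow of $\langle\mu,\xi\rangle$.

On $T_{\mathbb C}M$ put $h(v,w)=i\omega(v,\bar w)$. A *positive polarization* is an involutive Lagrangian subbundle $F\subset T_{\mathbb C}M$ on which $h$ is positive definite. By the Newlander–Nirenberg theorem, these are exactly the bundles $T^{0,1}$ of compatible complex structures. A subspace on which $h>0$ contains no non-zero real vector.

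For $\zeta=\xi+i\eta\in\mathfrak g$ we distinguish the complex vector $\zeta_M=\xi_M+i\eta_M$ from the real vector $\zeta\cdot m=\xi_M+J\eta_M$. The latter generates the local holomorphic $G$-action. They satisfy
$$\zeta\cdot m\equiv\zeta_M(m)\pmod F. \tag{3}$$

**Invariant functions.** If $f$ is smooth and $W_x$-invariant near $x\in\mathfrak t_+$ in $\mathfrak t$, then $f\circ q$ is smooth near $K\cdot x$. This follows from the smooth Chevalley theorem [Da] by using a cut-off function.

For a smooth invariant $f$, the gradient $\nabla f(y)$ is central in $\mathfrak k_y$. Differentiate $\nabla f(ky)=k\nabla f(y)$ at a regular $y\in\mathfrak t$. This shows that $\operatorname{Hess}f(y)$ is the direct sum of $\operatorname{Hess}(f|_{\mathfrak t})$ and the scalars $\langle\alpha,\nabla f(y)\rangle/\langle\alpha,y\rangle$ on the root planes. By continuity, for $V$ open in $\mathfrak t_+$,
$$\operatorname{Hess}(f|_{\mathfrak t})\ge0\ \text{ and }\ \nabla f\in\mathfrak t_+\ \text{ on }V\quad\Longrightarrow\quad\operatorname{Hess}f\ge0\ \text{ on }K\cdot V. \tag{4}$$
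We also note that a convex $s_\alpha$-invariant function on a convex open subset of $\mathfrak t$ satisfies $\langle\alpha,\nabla f(y)\rangle\ge0$ whenever $\langle\alpha,y\rangle\ge0$.

**Kähler reduction** [HKLR]. Suppose a Hamiltonian torus action preserves a positive polarization $\mathcal F$ and is free on a level set of its moment map. Then the quotient is Kähler. Its polarization is the image of the complex vectors tangent to the level set that lie in $\mathcal F+\mathcal T$, where $\mathcal T$ is the complex span of the generating vector fields.

**Cross-sections** [GS, §§26, 41]. Put
$$\mathfrak t_I=\{x\in\mathfrak t_+:\langle\alpha,x\rangle>0\text{ for }\alpha\in S\setminus I\},\qquad\Sigma=L\cdot\mathfrak t_I,\qquad\mathfrak m=\mathfrak l^\perp .$$
Then $Y=\mu^{-1}(\Sigma)$ is a symplectic submanifold and a Hamiltonian $L$-manifold, and $\Phi^{-1}(\mathfrak t_I)=K\times_LY$. Along $Y$ there is an $\omega$-orthogonal splitting $TM=TY\oplus\mathfrak m_M$. Conversely, every Hamiltonian $L$-manifold $Y$ with moment image in $\Sigma$ is the cross-section of a Hamiltonian $K$-manifold $K\times_LY$.

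## 3. Deformation by a convex function

Let $f$ be a smooth invariant function on an invariant open subset of $\mathfrak k$. We work on the preimage of that subset under $\mu$. Define a $K$-equivariant endomorphism of $TM$ by $B_fv=(\operatorname{Hess}f\cdot d\mu(v))_M$. Then
$$\omega(v,B_fw)=\operatorname{Hess}f(d\mu(v),d\mu(w)). \tag{5}$$
The right side is symmetric, so $B_f$ is infinitesimally symplectic.

Put $\xi=\nabla f\circ\mu$ and $\gamma_t=\exp(t\xi)$. The Hamiltonian flow of $f\circ\mu$ conserves $\mu$, commutes with $K$, and is given by $\varphi_t(m)=\gamma_t(m)m$.

**Lemma 3.1.** *For real $t$ we have $d_m\varphi_t=\gamma_t(m)_*e^{tB_f}$. For all $t\in\mathbb C$ and $v\in TM$,*
$$e^{tB_f}v=v+\big(\gamma_t^{-1}d\gamma_t(v)\big)_M. \tag{6}$$
*Any two operators $B_f$, $B_{f'}$ commute.*

*Proof.* For real $t$ put $A_t=\gamma_t(m)_*^{-1}d_m\varphi_t$. By the chain rule, $A_tv$ is the right side of (6), and
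$$\gamma_t^{-1}d\gamma_t(v)=\int_0^te^{-s\operatorname{ad}\xi}\,d\xi(v)\,ds .$$
Since $\varphi_s$ commutes with $K$, we have $d_{km}\varphi_s=k_*\,d_m\varphi_s\,k_*^{-1}$. Taking $k=\gamma_t(m)$ gives $A_{s+t}=A_sA_t$. The derivative of $A_t$ at $0$ is $B_f$, so $A_t=e^{tB_f}$. Both sides of (6) are entire in $t$, which proves (6).

The flows of $f\circ\mu$ and $f'\circ\mu$ commute. So do $\nabla f$ and $\nabla f'$ at each point. The same computation therefore gives $A_sA'_t=A'_tA_s$. ∎

**Proposition 3.2.** *If $F$ is an invariant positive polarization and $\operatorname{Hess}f\ge0$, then $F^f=e^{iB_f}F$ is an invariant positive polarization.*

*Proof.* The bundle $F^f$ is invariant and Lagrangian. For $w\in F$ put $w_t=e^{itB_f}w$. By (5),
$$\frac d{dt}h(w_t,w_t)=2\operatorname{Hess}f\big(d\mu(w_t),\overline{d\mu(w_t)}\big)\ge0 .$$
Hence $h>0$ on $F^f$.

For involutivity, fix $m_0$ and put $a(m)=\gamma_{-i}(m_0)^{-1}\gamma_{-i}(m)$. This is close to $1\in G$ for $m$ near $m_0$. The local holomorphic $G$-action thus defines a map $\psi(m)=a(m)m$ near $m_0$. By (3) and (6),
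$$a(m)_*^{-1}d\psi(v)=v+\big(a^{-1}da(v)\big)\cdot m\equiv e^{-iB_f}v\pmod F \tag{7}$$
for real $v$. The congruence between the outer terms extends complex-linearly, so $(d\psi)^{-1}F=F^f$.

Since $F^f$ contains no non-zero real vector, $d\psi$ is injective. Thus $F^f$ is locally the pull-back of $F$ by a diffeomorphism, and is involutive. ∎

## 4. Proof of Theorem 2 when $I=S$

In this section all $\beta_j$ are dominant, so $\langle\beta_j,q(x)\rangle=\max_{k\in K}\langle k\beta_j,x\rangle$. Hence $\Omega=K\cdot P^\circ$, and this set is convex. The function $u$ is smooth, and it is convex by (4).

It is also *steep*, meaning that $|\nabla u(y)|\to\infty$ as $y$ tends to a point of $\partial\Omega$. Indeed, we may take $y\in\mathfrak t$. For fixed $x_1\in P^\circ$ we then have $\langle\nabla u(y),x_1-y\rangle\to-\infty$, because $\phi'(0^+)=-\infty$.

Let $F=T^{0,1}M$. By Proposition 3.2, $F^u$ is a positive polarization on $M_P^\circ$. We show that it extends to a positive polarization on each piece (1), for $V$ small enough. These extensions agree on overlaps by density.

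Fix $x\in P\cap\Phi(M)$ and put $A=A(x)$. Below, $j$ ranges over $A$ unless stated otherwise.

**Step 1: splitting the potential.** Suppose that a term of (2) is singular at $x$, so that $\langle\beta,x\rangle=c_j$ for some index $j$ and some $\beta\in W\beta_j$. The difference $\beta_j-\beta$ is a non-negative combination of simple roots. Hence $j\in A$, and only roots vanishing at $x$ occur in the combination. By (A1), $\beta_j-\beta\perp\beta_j$. Since $|\beta|=|\beta_j|$, this forces $\beta=\beta_j$.

Thus on $V\cap P^\circ$ we have $u=u_1+\sum\phi(\ell_j)$, where $u_1$ is the sum of the other terms of (2). The function $u_1$ is smooth, convex and $W_x$-invariant near $x$ in $\mathfrak t$.

For $\delta>0$ put $\phi_\delta(s)=\frac s2\log(2s/\delta^2)-\frac s2$. Near $0$ we have $\phi-\phi_\delta=(\log\delta+c)s+c'$, with $c,c'$ independent of $\delta$. Therefore, on $K\cdot(V\cap P^\circ)$,
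$$u=u_2+\sum\phi_\delta(c_j-f_j),\qquad u_2=u_1\circ q+\lambda\sum f_j+\text{const}, \tag{8}$$
where $\lambda\to+\infty$ as $\delta\to0$. The function $u_2$ is smooth on all of $K\cdot V$.

We claim that $\langle\alpha,\nabla u_2\rangle\ge0$ on $V$ for every $\alpha\in S$, once $\delta$ is small. If some $\langle\alpha,\beta_j\rangle>0$, this holds for large $\lambda$. Otherwise $s_\alpha$ fixes every $\beta_j$ with $j\in A$. It then permutes the terms of $u_1$, so $u_1$ is convex and $s_\alpha$-invariant, and the claim holds again.

By (4), $\operatorname{Hess}u_2\ge0$ on $K\cdot V$. Also $\operatorname{Hess}f_j\ge0$, by (4) again. Fix such a $\delta$, and shrink $V$ so that $2\ell_j<\delta^2$ on $V$. Then $F'=F^{u_2}$ is an invariant positive polarization on $M_V$.

**Step 2: a holomorphic family of polarizations.** Write $B_j=B_{f_j}$. Since $\exp(2\pi\nabla f_j)=1$, Lemma 3.1 gives $e^{2\pi B_j}=1$. The $B_j$ commute, so there is a smooth $h$-orthogonal decomposition
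$$T_{\mathbb C}M_V=\bigoplus_{a\in\mathbb Z^A}\mathcal V_a,\qquad B_j=ia_j\ \text{ on }\mathcal V_a .$$
For $w\in\mathcal V_a$, formula (5) gives
$$0\le\omega(w,B_j\bar w)=-a_j\,h(w,w). \tag{9}$$
The form $h$ is non-degenerate on each $\mathcal V_a$. Split each $\mathcal V_a$ smoothly into $h$-orthogonal positive and negative subbundles, and sum these to get $T_{\mathbb C}M_V=\mathcal E_+\oplus\mathcal E_-$. By (9), all $a_j\le0$ on $\mathcal E_+$, and all $a_j\ge0$ on $\mathcal E_-$.

Give $\mathcal E_\pm$ the norms defined by $\pm h$. As a maximal positive subbundle, $F'$ is the graph of a bundle map $C:\mathcal E_+\to\mathcal E_-$ with $\|C\|<1$ at each point.

For $z\in(\mathbb C^*)^A$ let $D(z)$ act on $\mathcal V_a$ by the scalar $\prod(z_j/\delta)^{a_j}$. In polar coordinates $z_j=r_je^{i\theta_j}$,
$$D(z)=\exp\sum\big(\theta_j-i\log(r_j/\delta)\big)B_j. \tag{10}$$
The bundle $F_z=D(z)F'$ is the graph of
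$$C_z=D(z)|_{\mathcal E_-}\circ C\circ D(z)^{-1}|_{\mathcal E_+}.$$
By the signs of the weights, $C_z$ is polynomial in $z$, and $\|C_z\|\le\|C\|<1$ on the polydisc $\mathbb D=\{|z_j|<\delta\}$. So $F_z$ is defined, and $h$ is positive on it, for all $z\in\mathbb D$, including the coordinate hyperplanes.

By Lemma 3.1 and $K$-invariance, the element $\theta\in\mathbb T^A$ carries $F_z$ to $F_{e^{i\theta}z}$. If all $z_j$ are real and positive, then $F_z=(F')^f$ with $f=\sum\log(\delta/z_j)f_j$. This is a positive polarization by Proposition 3.2. Hence $F_z$ is Lagrangian and involutive for $z\in\mathbb D\cap(\mathbb C^*)^A$, and by continuity for all $z\in\mathbb D$.

**Step 3: reduction.** On $M_V\times\mathbb D$, with the product symplectic form, put
$$\mathcal F_{(m,z)}=(F_z)_m\oplus\operatorname{span}\{\partial/\partial\bar z_j\}.$$
This bundle is Lagrangian and positive. It is involutive because each $F_z$ is, and because its local frames $w+C_zw$ depend holomorphically on $z$. It is invariant under $K$ and under the diagonal action of $\mathbb T^A$.

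The level set in (1) lies in $M_V\times\mathbb D$. Kähler reduction therefore gives an invariant positive polarization on (1).

The functions $z_j$ are holomorphic for $\mathcal F$. By freeness of the action, every intersection of hypersurfaces $\{z_j=0\}$ is transverse to the level set. So these hypersurfaces descend to a normal crossing divisor, which is the complement of $M_P^\circ$.

**Step 4: comparison with $F^u$.** The open part of (1) is parametrized by $\sigma(m)=(m,r(m))$, where $r_j=\sqrt{2\ell_j\circ\Phi}$. Write $H_j=f_j\circ\mu$, and let $X_j$ be its Hamiltonian vector field.

The space $\mathcal F+\mathcal T$ is spanned by $F_r$, the vectors $\partial_{r_j}+\frac i{r_j}\partial_{\theta_j}$, and the vectors $X_j+\partial_{\theta_j}$. Its intersection with $T_{\mathbb C}M$ is $F_r$. Modulo this space, $\partial_{r_j}\equiv\frac i{r_j}X_j$. Since $dr_j=-dH_j/r_j$, we obtain
$$d\sigma(v)\equiv v-iZv,\qquad Zv=\sum r_j^{-2}\,dH_j(v)\,X_j .$$
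The $H_j$ Poisson commute, so $Z^2=0$. The reduced polarization is therefore $e^{iZ}D(r)F'$.

Now $\phi_\delta'(\ell_j)=\log(r_j/\delta)$ and $\phi_\delta''(\ell_j)=r_j^{-2}$. Thus (8) gives
$$B_u=B_{u_2}+Z-\sum\log(r_j/\delta)B_j .$$
By Lemma 3.1 the operators $B_u$, $B_{u_2}$, $B_j$ commute, and hence $Z$ commutes with them. Using (10),
$$e^{iZ}D(r)F'=e^{iB_u}F=F^u .$$
This proves that $F^u$ extends.

Finally, we may choose $\phi$ to vanish on $[\epsilon,\infty)$. Then $u\circ\mu$ and $B_u$ vanish wherever all $\ell_j\circ\Phi>\epsilon$, so $F^u=F$ there. ∎

## 5. Proof of Theorem 2 in general

Let $E_\gamma$ be a root vector, so that $[\xi,E_\gamma]=i\langle\gamma,\xi\rangle E_\gamma$ for $\xi\in\mathfrak t$. We have $\omega(\xi_M,\eta_M)=\langle[\xi,\mu],\eta\rangle$. So at a point where $\mu=x\in\mathfrak t$, the vectors $(E_\gamma)_M$ are mutually $h$-orthogonal, and
$$h\big((E_\gamma)_M,(E_\gamma)_M\big)=\langle\gamma,x\rangle\,|E_\gamma|^2. \tag{11}$$
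Put $N=\mathfrak n_M$. Along $Y=\mu^{-1}(\Sigma)$ we get an $h$-orthogonal splitting
$$T_{\mathbb C}M=T_{\mathbb C}Y\oplus N\oplus\bar N,$$
with $h<0$ on $N$ and $h>0$ on $\bar N$. In particular $N$ is $\omega$-isotropic, and $N^\omega=T_{\mathbb C}Y\oplus N$.

**Lemma 5.1.** *If $F$ is a $K$-invariant positive polarization of $M$, then $F_Y=T_{\mathbb C}Y\cap(F+N)$ is an $L$-invariant positive polarization of $Y$.*

*Proof.* Let $d$ and $d'$ be the ranks of $F$ and $N$. The signs of $h$ give $F\cap N=0$ along $Y$. So $F+N$ is a bundle of rank $d+d'$ near $Y$. It is involutive, because the fields $\mathfrak n_M$ form a Lie algebra and preserve $F$.

The bundle $F\cap N^\omega=(F+N)^\omega$ has rank $d-d'=\frac12\dim_{\mathbb R}Y$. Projection along $N$ maps it isomorphically onto $F_Y$ and preserves $\omega$. So $F_Y$ is a Lagrangian subbundle.

If $0\ne v+\nu\in F$ with $v\in T_{\mathbb C}Y$ and $\nu\in N$, then
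$$h(v,v)=h(v+\nu,v+\nu)-h(\nu,\nu)>0 .$$
Finally, $F_Y$ is involutive, being the constant-rank intersection of an involutive bundle with $T_{\mathbb C}Y$. Its $L$-invariance is clear. ∎

The converse construction is standard.

**Lemma 5.2.** *Let $Y$ be a Hamiltonian $L$-manifold with moment image in $\Sigma$ and an invariant positive polarization $F_Y$. Then $X=K\times_LY$ has a $K$-invariant positive polarization equal to $F_Y\oplus\bar{\mathfrak n}_X$ along $Y$.*

*Proof.* This bundle is $L$-invariant, Lagrangian and positive by (11). It therefore extends to $X$ by $K$-invariance.

Its preimage under the submersion $K\times Y\to X$ is spanned by the left-invariant fields $\bar{\mathfrak n}$, the sections of $F_Y$, and the fields $(\zeta,-\zeta_Y)$ with $\zeta\in\mathfrak l_{\mathbb C}$. This span is closed under brackets, because $\bar{\mathfrak n}$ is a subalgebra and $\mathfrak l$ preserves both $\bar{\mathfrak n}$ and $F_Y$. ∎

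*Proof of Theorem 2.* By (ii), $\Phi^{-1}(P)\subset K\times_LY$. Let $P_L$ be the polyhedron defined by the inequalities $\ell_j\ge0$ in the Weyl chamber of $L$. It is admissible for $Y$, and by (i) its normals $\beta_j$ are dominant for $L$.

The local torus actions defining $M_P$ restrict on $Y$ to those defining $Y_{P_L}$. Indeed, both send $ly$ to $l\exp(\sum\theta_j\beta_j)y$ when $l\in L$ and $\mu(y)\in\mathfrak t_I$. Hence
$$M_P=K\times_LY_{P_L}.$$
Lemma 5.1 makes $Y$ Kähler. Section 4, applied to $L$, makes $Y_{P_L}$ Kähler. Lemma 5.2 then makes $M_P$ Kähler. The $L$-invariant boundary hypersurfaces of $Y_{P_L}$ induce transverse complex hypersurfaces of $M_P$. ∎

## 6. The biholomorphism

**Proposition 6.1.** *Let $M$ be a Kähler $K$-manifold whose action extends to a holomorphic $G$-action. Let $\Omega\subset\Sigma$ be any $L$-invariant convex open set, and let $u$ be any smooth, $L$-invariant, convex, steep function on $\Omega$. Put $Y^\circ=\mu^{-1}(\Omega)$ and $M^\#=Q\cdot Y^\circ$. Then $M^\#$ is open, and*
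$$\mathcal G:U\times Y^\circ\to M^\#,\qquad\mathcal G(n,y)=n\,\mathbf e(\nabla u(\mu(y)))\,y,$$
*is a diffeomorphism. The induced map $(Y^\circ,(F_Y)^u)\to M^\#/U$ is an $L$-equivariant biholomorphism.*

*Proof.* The barycentre of an $L$-orbit in $\Omega$ is an $L$-fixed point of $\Omega$. Subtract from $u$ its tangent affine function at that point. This changes $\mathcal G$ only by a central element of $L_{\mathbb C}$ and an automorphism of $U$. So we may assume $u\ge0$.

For $t\ge0$ let $\mathcal G_t$ be the map defined by $tu$.

**Step 1: $\mathcal G_t$ is a local diffeomorphism.** Let $B_u$ be the operator of §3 for the $L$-manifold $Y$, and put $\gamma=\mathbf e(t\nabla u(\mu(y)))$. Use left translation to identify $T_nU$ with $\mathfrak n$. As in (7), for $\nu\in\mathfrak n$ and $v\in T_yY$,
$$(n\gamma)_*^{-1}d\mathcal G_t(\nu,v)\equiv(\operatorname{Ad}_\gamma^{-1}\nu)_M+e^{-itB_u}v\pmod F. \tag{12}$$
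Suppose $d\mathcal G_t(\nu,v)=0$. Then $e^{-itB_u}v\in F_Y$, so the real vector $v$ lies in $(F_Y)^{tu}$ and must vanish. Then $\nu=0$, because $F\cap N=0$. The source and target have the same dimension, so the claim follows.

**Step 2: Kempf–Ness functions.** For a point $m$ of a Kähler $K$-manifold with holomorphic $G$-action, put
$$\Psi_m(k\,\mathbf e(\xi))=\int_0^1\langle\mu(\mathbf e(s\xi)m),\xi\rangle\,ds\qquad(k\in K,\ \xi\in\mathfrak k).$$
The integrand has derivative $|\xi_M|^2$. We use the standard cocycle identity [Mu, §3], which needs no compactness:
$$\Psi_m(g'g)=\Psi_{gm}(g')+\Psi_m(g).$$

For $x\in\Sigma$ consider the Kähler coadjoint orbit $K\cdot(-x)$. If $x\in\mathfrak t_I$, its polarization at $-x$ is, by (11), the sum of the root spaces with $\langle\gamma,x\rangle<0$. Together with (3), this shows that $L\cdot(-x)$ is a compact complex submanifold fixed pointwise by $U$. It is therefore $Q$-stable.

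For $p\in L\cdot(-x)$, the function $\Psi_p|_U$ is a homomorphism to $\mathbb R$. Its differential vanishes because $p\perp\mathfrak m$. So
$$\Psi_p|_U=0. \tag{13}$$

For $y\in Y$ and $x=\mu(y)$ put $R_y=\Psi_y+\Psi_{-x}$. This is the Kempf–Ness function of the point $(y,-x)\in M\times K\cdot(-x)$, at which the moment map vanishes. By convexity, $R_y\ge0$.

The stabilizer of $(y,-x)$ in $K$ is $K_y\subset L$. Let $\mathfrak h$ be its Lie algebra. Mostow's decomposition [Mo] gives $G=K\,\mathbf e(\mathfrak h^\perp)\,\mathbf e(\mathfrak h)$. The function $R_y$ is left $K$-invariant and right $\mathbf e(\mathfrak h)$-invariant. For unit vectors $\zeta\in\mathfrak h^\perp$, the function $s\mapsto R_y(\mathbf e(s\zeta))$ is convex, vanishes at $0$, and is positive for $s>0$. So it grows at least linearly, uniformly in $\zeta$.

It follows that each sublevel set of $R_y$ lies in $C\cdot L_{\mathbb C}$ for some compact $C\subset G$, and that the zero set lies in $K\cdot L_{\mathbb C}$. Write $a\in Q$ as $a=n_al_a$ with $n_a\in U$ and $l_a\in L_{\mathbb C}$. Since $K\cap Q=L$, we obtain:
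$$\text{a bound on }R_y(a)\text{ bounds }n_a,\qquad\text{and }R_y(a)=0\text{ implies }n_a=1. \tag{14}$$

**Step 3: an a priori estimate.** Fix $y_0\in Y^\circ$, and put $x_0=\mu(y_0)$ and $R=R_{y_0}$. Suppose that
$$\mathcal G_t(n,y)=gy_0,\qquad g\in Q. \tag{15}$$
Put $x=\mu(y)$, $\xi=t\nabla u(x)$ and $a=\mathbf e(-\xi)n^{-1}g$, so that $y=ay_0$.

Since $[\xi,x]=0$, equation (13) gives $\Psi_{-x}(n\,\mathbf e(\xi))=-\langle x,\xi\rangle$. The inequality $R_y\ge0$ therefore yields
$$\langle x,\xi\rangle\le\Psi_y(n\,\mathbf e(\xi))=\Psi_{y_0}(g)-\Psi_{y_0}(a).$$
Let $p=g\cdot(-x_0)\in L\cdot(-x_0)$. The cocycle identity, (13) and the integral formula give
$$\Psi_{-x_0}(a)-\Psi_{-x_0}(g)=\Psi_p(\mathbf e(-\xi))\le\max_{x'\in Lx_0}\langle x',\xi\rangle .$$
Adding the two inequalities,
$$R(a)+\min_{x'\in Lx_0}\langle x-x',\xi\rangle\le R(g).$$

Choose $\rho>0$ such that the closed $\rho$-neighbourhood of $Lx_0$ in $\mathfrak l$ lies in $\Omega$. Let $C_0$ be the maximum of $u$ on it. For $x'\in Lx_0$ and $|v|\le1$, convexity and $u\ge0$ give
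$$C_0\ge u(x'+\rho v)\ge\langle x'+\rho v-x,\nabla u(x)\rangle .$$
Maximizing over $v$, we conclude that every solution of (15) satisfies
$$R(a)+t\big(\rho|\nabla u(x)|-C_0\big)\le R(g). \tag{16}$$

**Step 4: bijectivity.** Fix $g_1\in Q$. Move the parameters $(t,g)$ from $(0,1)$ to $(1,1)$ keeping $g=1$, and then to $(1,g_1)$ along a path in $Q$ keeping $t=1$.

At $(0,1)$, (16) and (14) show that the only solution of (15) is $(1,y_0)$. Along the rest of the path, (16) bounds $|\nabla u(x)|$ and $R(a)$ uniformly. Hence $\xi$ is bounded. By (14), so is $n_a=\mathbf e(-\xi)n^{-1}n_g\mathbf e(\xi)$, and therefore so is $n$.

Thus $y=\mathbf e(-\xi)n^{-1}gy_0$ stays in a compact subset of $M$. By steepness, its limit points lie in $Y^\circ$. So the set of all solutions over the path is compact.

By Step 1 this set projects to the parameter interval by a local homeomorphism. The projection is therefore a finite covering, and it has one sheet. Hence $g_1y_0$ has exactly one preimage under $\mathcal G$. The image of $\mathcal G$ lies in $M^\#$, so $\mathcal G$ is a diffeomorphism onto $M^\#$, which is thus open.

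**Step 5: holomorphy.** Since $\mathcal G$ is $U$-equivariant, $U$ acts freely and properly on $M^\#$. So $M^\#/U$ is a complex manifold with a holomorphic $L_{\mathbb C}$-action. By (3), the preimage in $T_{\mathbb C}M^\#$ of its bundle $T^{0,1}$ is the $Q$-invariant bundle $F+N$. By (12), this pulls back on $Y^\circ$ to $e^{iB_u}F_Y$. ∎

*Proof of Theorem 3.* The set $P^\circ$ is closed in the convex set $P_L^\circ$. It is also open there, since it misses the walls outside $I\supset I(P)$. So $P^\circ=P_L^\circ$, and the domain of the potential (2) is $\Omega=L\cdot P^\circ\subset\Sigma$.

By the start of §4, applied to $L$, Proposition 6.1 applies. It identifies $Y^\circ\subset Y_{P_L}$ biholomorphically with $M^\#/U$.

Since $K/L=G/\bar Q$, the map $K\times_L(M^\#/U)\to G\times_{\bar Q}(M^\#/U)$ is a $K$-equivariant diffeomorphism. The group $\bar U$ fixes the fibre over the base point pointwise. By (3), along that fibre the bundle $T^{0,1}$ of the target is spanned by that of the fibre and by the fields of $\bar{\mathfrak n}$. This is the polarization of Lemma 5.2. ∎

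**Remark 6.2 (the theorem of [BGL]).** Let $K=T$. Let $X$ be a toric Kähler manifold as in [BGL, §5], with moment image $\Delta$ and open orbit $G\cdot x^*$.

The function $\xi\mapsto\Psi_{x^*}(\mathbf e(\xi))$ has positive definite Hessian, and its gradient is a diffeomorphism $\mathfrak t\to\Delta^\circ$. Its Legendre transform $u$ is therefore convex and steep on $\Delta^\circ$.

The cut of [BGL] is the Kähler quotient of $M\times\bar X$, where $\bar X$ has the opposite symplectic and complex structures. A point $m\in\mu^{-1}(\Delta^\circ)$ is represented by $(m,\mathbf e(\xi)x^*)$ with $\xi=\nabla u(\mu(m))$. The holomorphic action of $\mathbf e(\xi)$ on $M\times\bar X$ moves this point to $(\mathbf e(\xi)m,x^*)$, which lies in the holomorphic slice $M\times\{x^*\}$. So Proposition 6.1 for $K=T$ gives [BGL, Theorem 5.8], without its gradient-flow hypothesis.

## 7. Proof of Theorem 1

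The implication (a)⇒(b) is trivial.

### 7.1. (d)⇒(a)

We check condition (ii) of Theorem 2 for $I=I(P)$. Let $x\in P\cap\Phi(M)$, and let $y'$ be the $W_x$-average of a point $y\in P^\circ$. By (A1), $\ell_j(y')=\ell_j(y)>0$ for $j\in A(x)$.

For small $\epsilon>0$, the point $x+\epsilon(y'-x)$ therefore lies in $P^\circ$, and it lies on exactly the same walls as $x$. So every simple root vanishing at $x$ belongs to $I(P)$, and Theorem 2 applies.

### 7.2. (c)⇒(d)

Let $\alpha\in I(P)$. Inside the hyperplane $\alpha^\perp$, the facet $P\cap\alpha^\perp$ is defined by the inequalities of the adjacent facets. By (c), their outward normals have non-negative inner product with $\alpha$.

The orthogonal projection of $y\in P$ to $\alpha^\perp$ has the form $y-s\alpha$ with $s\ge0$. It therefore satisfies these inequalities, and lies in $P$. Choose $y$ on the facet $\ell_j=0$ and off the wall. Then $s>0$ and
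$$0\le\ell_j(y-s\alpha)=s\langle\alpha,\beta_j\rangle .$$

### 7.3. (b)⇒(c)

Suppose (c) fails. Two walls never make an obtuse angle. So there are adjacent facets $\langle\alpha,\cdot\rangle=0$ and $\ell=0$, where $\ell=\ell_j$ and $\beta=\beta_j$, such that the integer
$$n=-\langle\alpha,\beta\rangle$$
is positive. The vectors $\alpha$ and $\beta$ are linearly independent.

Take $x_*$ in the relative interior of the common face. Near $x_*$, the polyhedron $P$ is the wedge $\{\langle\alpha,\cdot\rangle\ge0,\ \ell\ge0\}$, and all the other $\ell_i$ are positive. For small $s>0$, the point $x_*+s\alpha$ is interior to $P$. Distinct simple roots have non-positive inner product, so no simple root other than $\alpha$ vanishes at $x_*$.

Take $I=\{\alpha\}$, so that $x_*\in\Sigma$. Then $\mathfrak l=\alpha^\perp\oplus\mathfrak l'$, where $\alpha^\perp\subset\mathfrak t$ is the centre and $\mathfrak l'\cong\mathbb R^3$ contains $\alpha$. The group $L$ acts on $\mathfrak l'$ by rotations, with kernel its centre.

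**Step 1: the manifold.** For a weight $w$, write $\ker w\subset T$ for the kernel of its character. Choose a weight $w$ such that
$$\langle w,\beta\rangle=1,\qquad m:=\frac{2\langle w,\alpha\rangle}{|\alpha|^2}>0,\qquad\operatorname{dist}(w,\mathbb R\alpha)>|\gamma|\ \text{ for all roots }\gamma. \tag{17}$$
The first condition can be met because $\beta$ is primitive. To meet the others, add a large multiple of a weight that is orthogonal to $\beta$ and has positive inner product with $\alpha$. Such a weight exists because $\alpha$ and $\beta$ are independent. It is not parallel to $\alpha$, because $n\ne0$.

Fix $v\in\alpha^\perp$ with $\langle v,\beta\rangle=-1$. For small $\varepsilon>0$ put $o=x_*+\varepsilon v$ and $a=m\varepsilon$. Then $o$ lies on the wall and $\ell(o)=\varepsilon$.

Let $S^2$ be a round sphere on which $T$ acts through the character $w$, with moment map
$$o+a\alpha+tw,\qquad t:S^2\to[-\varepsilon,\ (2+2mn)\varepsilon]\ \text{ the height function}.$$
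The $\mathfrak l'$-component of this map is $(a+tm/2)\alpha$, a positive multiple of $\alpha$. So $L\times_TS^2$ is a Kähler $L$-manifold, by Lemma 5.2 for the pair $T\subset L$. Put
$$Y=(L\times_TS^2)\times L\cdot(a\alpha),\qquad M=K\times_LY .$$
The moment image of $Y$ lies within $O(\varepsilon)$ of $x_*$. By Lemma 5.2, $M$ is a compact Kähler $K$-manifold for small $\varepsilon$, and only the inequality $\ell\ge0$ takes part in the cut.

**Step 2: admissibility.** Regard $t$ as an $L$-invariant function on $Y$. Let $y\in Y$ have $\mu(y)\in\mathfrak t_+$. Comparing central components gives
$$\mu(y)=o+tw+r\alpha,\qquad\ell(\mu(y))=\varepsilon-t+nr \tag{18}$$
for some real $r$. The $\mathfrak l'$-component of $\mu(y)$ is a sum of two vectors, of lengths $(a+tm/2)|\alpha|$ and $a|\alpha|$. The triangle inequality gives
$$|t|m/2\le tm/2+r\le2a+tm/2. \tag{19}$$
In particular $0\le r\le2a$. If $\mu(y)$ is on the wall, then $tm/2+r=0$, so $t=r=0$ and $\ell(\mu(y))>0$. This proves (A1).

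Now let $\ell(\mu(y))=0$. Then $\varepsilon\le t\le(1+2mn)\varepsilon$. So the $S^2$-coordinate of $y$ is not a pole, and its stabilizer is $\ker w$. We claim that every $\tau\in T$ fixing $y$ lies in $\ker w$.

If $\tau$ is central in $L$, this is clear. Otherwise $\tau$ rotates $\mathfrak l'$ non-trivially about $\mathbb R\alpha$, so both vectors above lie on that axis. The first is the longer and their sum is dominant, so the first points along $+\alpha$. The first component of $y$ therefore lies in the fibre $S^2\subset L\times_TS^2$ over the base point, and again $\tau\in\ker w$.

Since $\langle w,\beta\rangle=1$, the circle generated by $\beta$ meets $\ker w$ trivially. This proves (A2). Hence $M_P=K\times_LX$ is smooth, where $X=Y_{P_L}$ is compact of dimension six.

**Step 3: reduction to $X$.** Suppose that $M_P$ has a $T$-invariant compatible complex structure. The group $\Gamma=\ker w\cap\ker\alpha$ acts trivially on $Y$, and hence on $X$.

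A root that is trivial on $\Gamma$ lies in $\mathbb Zw+\mathbb Z\alpha$, so by (17) it is $\pm\alpha$. Thus $\Gamma$ fixes no non-zero vector of the normal space $\mathfrak m$ of $X$. So $X$ is a union of components of the fixed set of $\Gamma$, and is a compact Kähler $T$-manifold. Let $\mu_T$ be its moment map.

**Step 4: three spheres in $X$.** On the sphere $S^2\times\{-a\alpha\}\subset Y$ we have $\mu=o+tw$. Its part $t\le\varepsilon$ becomes a $T$-invariant symplectic sphere $E\subset X$, with
$$\mu_T(E)=[o-\varepsilon w,\ o+\varepsilon w].$$
Let $p\in E$ be the pole over $o+\varepsilon w$, and let $C=L\cdot p\cong L/T$. Let $E'$ and $p'$ be the images of $E$ and $p$ under an element of $L$ representing the reflection $s=s_\alpha$. The sphere $C$ has poles $p$ and $p'$, and
$$\mu_T(E')=[o-\varepsilon\,sw,\ o+\varepsilon\,sw],\qquad sw=w-m\alpha .$$
Thus $\mu_T(E)$ and $\mu_T(E')$ are non-parallel segments with the same midpoint $o$.

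Let $D\subset X$ be the surface obtained as the quotient of $\mu^{-1}(\mathfrak t_+\cap\{\ell=0\})$ by the circle generated by $\beta$. By (18), on $D$ we have
$$\mu_T=\mu_T(p)+r(\alpha+nw),\qquad r\ge0 .$$
The case $r=0$ is the equality case of the first inequality in (19), and occurs only at $p$.

It follows that the isotropy weights at $p$ along $E$, $C$ and $D$ are
$$-w,\qquad-\alpha,\qquad c(\alpha+nw)\quad\text{for some }c>0 .$$
They are pairwise linearly independent, and they are all the weights of $T_pX$. The weights at $p'$ are
$$-sw,\qquad\alpha,\qquad c\,s(\alpha+nw).$$
Consequently $E$, $C$ and $E'$ are components of the fixed sets in $X$ of $\ker w$, $\ker\alpha$ and $\ker sw$. They are therefore complex curves, and each is the closure of a one-dimensional $T_{\mathbb C}$-orbit.

**Step 5: the contradiction.** We use Atiyah's theorem [At, Theorem 2]. For a $T_{\mathbb C}$-orbit $O$ in a compact Kähler $T$-manifold, $\mu_T(\bar O)$ is a convex polytope. Moreover, $\mu_T$ gives a bijection between the orbits of complex dimension $k$ in $\bar O$ and the open $k$-dimensional faces.

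Take $T$-equivariant holomorphic coordinates $(z_1,z_2,z_3)$ at $p$, with the three weights above. The set $\{z_1z_2\ne0,\ z_3=0\}$ lies in a single two-dimensional orbit $O$. Its closure contains $E$ and $C$.

So $\Pi=\mu_T(\bar O)$ is a convex polygon with edges $\mu_T(E)$ and $\mu_T(C)$. In particular, $\Pi$ lies in the half-plane
$$\mu_T(p)+\mathbb R\alpha-\mathbb R_{\ge0}\,w,$$
whose boundary contains the vertex $\mu_T(p')$.

The second edge at $\mu_T(p')$ comes from a one-dimensional orbit with $p'$ in its closure. The weights at $p'$ are pairwise independent, so near $p'$ this orbit contains a punctured coordinate axis. There are three possibilities.

* The axis of weight $\alpha$ gives $C$, which is the first edge.
* The axis of weight $c\,s(\alpha+nw)$ is impossible. This weight is congruent to $cn\,w$ modulo $\mathbb R\alpha$, with $cn>0$, so it points out of the half-plane.
* The remaining axis gives $E'$.

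Hence $\mu_T(E)$ and $\mu_T(E')$ are distinct edges of the convex polygon $\Pi$ with a common midpoint. This is impossible. So $M_P$ has no $T$-invariant compatible complex structure, and (b) fails. ∎
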